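\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{A socle criterion for the classical freeness of boundary minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P84, 14E18, 17B69, 20C08}

\begin{abstract}
For coprime $a,b\geq 2$, the character of the minimal model $\W_a(a,a+b)$ is an infinite product of Andrews--Gordon type. This product is a lower bound for the Hilbert series of the arc algebra $J$ of the $C_2$-algebra, and classical freeness is the assertion that the two are equal. For all $a$ and $b$ we prove the opposite bound for the quotient of $J$ by the torsion of one explicit linear operator. The conjectured classical freeness thus follows from the injectivity of this operator, which we do not prove. The main ingredient is a bound on the truncations of $J$ by coloured HOMFLY polynomials of the $(a,b)$ torus knot.

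\noindent\textbf{Keywords.} Arc spaces, classical freeness, rational Cherednik algebras, Rogers--Ramanujan identities, $W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities and their generalisation by Gordon can be read as statements in commutative algebra. Let $x(z)=\sum_{i\geq0}x_iz^i$, give $x_i$ degree $i+2$, and divide $\C[x_0,x_1,\dots]$ by the coefficients of $x(z)^{k+1}$. The quotient has the basis
\begin{equation}\label{Eq_Gordon}
x_0^{f_0}x_1^{f_1}x_2^{f_2}\cdots,\qquad f_i+f_{i+1}\leq k\ \text{ for all $i\geq0$},
\end{equation}
see \cite{BMS13,FF93}. By Gordon's theorem its Hilbert series is
\[
\frac{(q,q^{2k+2},q^{2k+3};q^{2k+3})_\infty}{(q;q)_\infty},
\]
which is the character of the Virasoro minimal model of type $(2,2k+3)$. Here $(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i)$, and several arguments indicate a product of such symbols.

Any vertex algebra $V$ has a commutative quotient $R_V$, its $C_2$-algebra. The arc algebra of $R_V$ maps onto the associated graded algebra $\gr V$ of Li's filtration \cite{Li05}, and $V$ is called classically free if this map is an isomorphism. Among the Virasoro minimal models only those of type $(2,2k+3)$ have this property \cite{vEH21}.

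Their analogues in higher rank are the boundary minimal models $\W_a(a,a+b)$, where $a,b\geq2$ are coprime. These are the simple principal $W$-algebras of $\mathfrak{sl}_a$ at level $-a+a/(a+b)$. With $\theta(x;p):=(x,p/x;p)_\infty$, the character is \cite{Arakawa07,FKW92}
\begin{equation}\label{Eq_chi}
\chi_{a,b}(q):=\frac{(q^{a+b};q^{a+b})_\infty^{a-1}}{(q;q)_\infty^{a-1}}
\prod_{1\leq i<j\leq a}\theta\big(q^{j-i};q^{a+b}\big).
\end{equation}
The $C_2$-algebra is
\begin{equation}\label{Eq_R}
R:=\C[w_2,\dots,w_a]/(r_j:j>b),\qquad
\sum_{j\geq0}r_jt^j:=\Big(1+\sum_{j=2}^aw_jt^j\Big)^{b/a},
\end{equation}
see Section~\ref{Sec_arcs}. Its arc algebra $J$ is obtained by substituting $w_j(z)=\sum_{i\geq0}w_{j,i}z^i$ into the relations and equating all coefficients to zero. We say that $w_{j,i}$ has weight $j$, order $i$ and degree $i+j$, and write $\ch$ for Hilbert series with respect to degree.

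\begin{conjecture}\label{Con}
The vertex algebra $\W_a(a,a+b)$ is classically free. Equivalently, $\ch J=\chi_{a,b}(q)$.
\end{conjecture}

By Drinfeld--Sokolov reduction, this would follow from a conjecture of Kang, Lawrie and Song on affine vertex algebras at boundary admissible levels; see the account in \cite{AD26b}. Arakawa and Dai proved the affine conjecture for $\mathfrak{sl}_2$ \cite{AD26a} and then disproved it in general \cite{AD26b}. In their counterexamples the kernel vanishes over the dense nilpotent orbit, so that Conjecture~\ref{Con} is unaffected.

Since $J$ maps onto $\gr\W_a(a,a+b)$, the content of Conjecture~\ref{Con} is an upper bound on $\ch J$. The purpose of this paper is to prove this bound, in every rank and at every level, up to an explicit torsion ideal. Let
\[
\delta:=\tfrac12(a-1)(b-1),
\]
so that $w_2^\delta$ spans the socle of $R$. We will see in Lemma~\ref{Lem_iota} that
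\begin{equation}\label{Eq_iota}
\iota\big(w_{j_1,i_1}\cdots w_{j_l,i_l}\big):=
w_{2,0}^\delta\,w_{j_1,i_1+j_1}\cdots w_{j_l,i_l+j_l}
\end{equation}
defines a linear operator on $J$. Set $\T:=\bigcup_{r\geq1}\ker\iota^r$. This is an ideal of $J$, homogeneous in weight and order.

\begin{theorem}\label{Thm_main}
For coprime $a,b\geq2$, coefficientwise,
\[
\ch(J/\T)\leq\chi_{a,b}(q)\leq\ch J.
\]
In particular, if $\iota$ is injective then $\W_a(a,a+b)$ is classically free.
\end{theorem}

Only the first inequality is new. For $(a,b)=(2,2k+1)$ the operator $\iota$ replaces the frequencies $(f_0,f_1,\dots)$ in \eqref{Eq_Gordon} by $(k,0,f_0,f_1,\dots)$. Hence $\T=0$ and both inequalities are equalities. \emph{We do not prove the injectivity of $\iota$ in higher rank, and so Theorem~\ref{Thm_main} falls short of settling Conjecture~\ref{Con}.} It gives a sufficient condition that involves neither vertex algebras nor $q$-series identities.

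Theorem~\ref{Thm_main} rests on a finite result. For $m\geq1$, let $B_m$ be the subalgebra of $J$ generated by the $w_{j,i}$ with $i<m$. Such truncations were studied for the fat point on a line by Ait El Manssour and Pogudin \cite{AP24}. We grade $B_m$ by
\[
\omega(w_{j,i}):=mj-i,
\]
and denote the resulting Hilbert series by $\ch_\omega B_m$. Let $\kappa(\nu)$ be the sum of the contents of the partition $\nu$, let $s_\nu$ be a Schur function and $\zeta$ a primitive $a$th root of unity. Define
\begin{equation}\label{Eq_H}
H_m(q):=(q;q)_m\sum_{\nu\vdash ma}s_\nu(1,\zeta,\dots,\zeta^{a-1})\,
q^{\frac ba\left(\binom{ma}2-\kappa(\nu)\right)}s_\nu(1,q,q^2,\dots).
\end{equation}
Up to normalisation, this polynomial is the extreme row of the HOMFLY polynomial of the $(a,b)$ torus knot coloured by the partition $(m)$, see \cite[Corollary~1.5]{EGL15}.

\begin{theorem}\label{Thm_finite}
For coprime $a,b\geq2$ and $m\geq1$, coefficientwise,
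\[
\ch_\omega B_m\leq H_m(q).
\]
\end{theorem}

For example, if $(a,b,m)=(2,3,2)$ then $B_2$ has basis $1,w_{2,1},w_{2,0},w_{2,1}^2$ and both sides are $1+q^3+q^4+q^6$.

The link between the equation $f^b=g^a$ and Cherednik algebras is due to Gorsky \cite{Gorsky13} and to Etingof, Gorsky and Losev \cite{EGL15}, whose results we use in an essential way. The passage from Theorem~\ref{Thm_finite} to Theorem~\ref{Thm_main} uses a variant of the fusion product of Feigin and Loktev \cite{FL99}. Its reflection symmetry is of the same kind as the self-symmetry of coloured knot homology proposed by Gorsky, Gukov and Sto\v{s}i\'c \cite{GGS13}. For $a=2$, the operator $\iota$ is the affine Weyl group translation used by Feigin and Stoyanovsky \cite{FS94}.

Section~\ref{Sec_prelim} collects the facts on arc algebras and Cherednik algebras that we need. In Section~\ref{Sec_curve} we prove Theorem~\ref{Thm_finite} by restricting arcs to a plane curve. Section~\ref{Sec_fusion} constructs the reflection and relates it to $\iota$, and Section~\ref{Sec_proof} completes the proof of Theorem~\ref{Thm_main}. The large-$m$ limit of $H_m$ is evaluated in the appendix by specialising a Macdonald identity.

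\section{Preliminaries}\label{Sec_prelim}

\subsection{Arc algebras}\label{Sec_arcs}

The algebra $J$ carries the universal homomorphism $R\to J[[z]]$, which we write as $u\mapsto u(z)=\sum_iu_iz^i$. If $u$ has weight $n$ then $u_i$ has weight $n$ and order $i$. Likewise, the jet algebra $J_{<m}$ carries the universal homomorphism $R\to J_{<m}[z]/(z^m)$. It is presented by those generators and relations of $J$ that have order less than $m$. Consequently the natural map $J_{<m}\to J$ has image $B_m$ and is bijective in orders less than $m$, and $J=\varinjlim J_{<m}$.

By a theorem of Arakawa and Yan \cite[Theorems~1 and~2]{AY26}, see also \cite[Section~4]{AD26b}, the $C_2$-algebra of $\W_a(a,a+b)$ is the Jacobi ring of the coefficient of $t^{a+b+1}$ in $(1+\sum_jw_jt^j)^{(a+b)/a}$. The partial derivatives of this potential are nonzero multiples of $r_{b+1},\dots,r_{a+b-1}$. Logarithmic differentiation of \eqref{Eq_R} gives
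\[
an\,r_n+\sum_{j=2}^a\big(a(n-j)-bj\big)w_jr_{n-j}=0,
\]
in which the coefficient of $r_b$ vanishes when $n=a+b$. Hence these $a-1$ polynomials generate all $r_j$ with $j>b$, and the $C_2$-algebra is $R$. Li's surjection now yields
\begin{equation}\label{Eq_lower}
\chi_{a,b}(q)\leq\ch J.
\end{equation}

\subsection{Rational Cherednik algebras}

Put $c:=b/a$ and $N:=ma$. Let $\mathfrak h\subset\C^N$ be the hyperplane $x_1+\dots+x_N=0$, and let $p_k$ be the $k$th power sum. Define $\rho_j$ and $\phi_i$ in $\C[\mathfrak h]$ by
\[
\sum_{j\geq0}\rho_jt^j:=\prod_{k=1}^N(1-tx_k)^c,\qquad
\phi_i:=[t^{mb}]\,\frac1{1-tx_i}\prod_{k=1}^N(1-tx_k)^c.
\]
The $\phi_i$ are Dunkl's singular polynomials \cite{Dunkl98}. Let $L_m$ be the irreducible quotient of the polynomial representation $\C[\mathfrak h]$ of the rational Cherednik algebra of the symmetric group $\mathfrak S_N$ at parameter $c$. We use three results from \cite{EGL15}.
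\begin{enumerate}
\item[(a)] $L_m=\C[\mathfrak h]/(\phi_1,\dots,\phi_N)$ \cite[Theorem~1.8]{EGL15}.
\item[(b)] $L_m$ is free of finite rank over $\C[p_2,\dots,p_m]$ \cite[Theorem~1.2 and Section~3.3]{EGL15}.
\item[(c)] If $s_{(m)}(x_1^a,x_2^a,\dots)=\sum_\nu c_\nu s_\nu$, then the graded $\mathfrak S_N$-character of $L_m$ is that of
\[
\sum_{\nu\vdash N}c_\nu\,q^{c\left(\binom N2-\kappa(\nu)\right)}\,V_\nu\otimes\C[\mathfrak h],
\]
where $V_\nu$ is a Specht module \cite[Theorem~1.4]{EGL15}.
\end{enumerate}

\begin{lemma}\label{Lem_S}
We have $L_m^{\mathfrak S_N}=\C[\mathfrak h]^{\mathfrak S_N}/(\rho_j:j>mb)$. The algebra
\[
S_m:=\C[x_1,\dots,x_N]^{\mathfrak S_N}/(p_1,\dots,p_m;\ \rho_j:j>mb)
\]
has Hilbert series $H_m(q)$.
\end{lemma}

\begin{proof}
A polynomial symmetric in all variables but $x_i$ is a polynomial in $x_i$ with symmetric coefficients. By averaging, the invariants in the ideal of (a) are therefore generated by the sums $\sum_ix_i^k\phi_i$ with $k\geq0$. Let $F(x):=\prod_k(x-x_k)$ and expand at $x=\infty$. Then $\phi_i=[x^{-1}]F^c/(x-x_i)$ and
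\[
\sum_{i=1}^N\frac{x_i^k}{x-x_i}=x^k\frac{F'}F-\sum_{l=0}^{k-1}p_lx^{k-1-l},
\]
where $p_0=N$. Integration by parts gives
\[
\sum_{i=1}^Nx_i^k\phi_i=-\frac kc\,\rho_{mb+k}-\sum_{l=0}^{k-1}p_l\,\rho_{mb+k-l}.
\]
This vanishes for $k=0$. For $k\geq1$ it is a triangular system with nonzero diagonal entries $-k/c-N$, which proves the first claim.

By (b), the Hilbert series of $S_m$ is that of $L_m^{\mathfrak S_N}$ multiplied by $(q^2;q)_{m-1}$. The invariants of $V_\nu\otimes\C[\mathfrak h]$ have Hilbert series $(1-q)s_\nu(1,q,q^2,\dots)$. The Cauchy identity applied to $\prod_i(1-t^ax_i^a)^{-1}=\prod_{i,j}(1-t\zeta^jx_i)^{-1}$ shows that $c_\nu=s_\nu(1,\zeta,\dots,\zeta^{a-1})$. The second claim now follows from (c).
\end{proof}

For $m=1$ the lemma identifies $R$ with $L_1^{\mathfrak S_a}$, which is finite-dimensional. The sum of the squares of the Dunkl operators thus acts on $R$. On symmetric polynomials it is the second-order operator
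\[
\Delta=\Delta_{\mathfrak h}-2c\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j},
\]
where $\Delta_{\mathfrak h}$ is the Laplacian of $\mathfrak h$. Since $\Delta(p_2)=-4\delta$, the operators $e:=p_2/2=-w_2$ and $f:=-\Delta/2$ generate $\mathfrak{sl}_2$, and $h:=[e,f]$ acts on elements of weight $n$ as $n-\delta$. Let
\[
s:=\exp(e)\exp(-f)\exp(e).
\]
As $1$ is a lowest weight vector, $s(1)$ is a nonzero multiple of $\sigma:=w_2^\delta$.

\section{Restricting arcs to a curve}\label{Sec_curve}

The universal arc of $R$ is a pair of polynomials
\[
\mathsf f(y,z):=y^a+\sum_{j=2}^aw_j(z)y^{a-j},\qquad
\mathsf g(y,z):=\sum_{j=0}^br_j(z)y^{b-j}
\]
such that $\mathsf f^b=\mathsf g^a$. This equation survives restriction to any curve in the $(y,z)$-plane. We choose a small perturbation of the curve $y=z^m$.

\begin{proof}[Proof of Theorem~\ref{Thm_finite}]
Define $\pi_j\in R$ by
\[
\log\Big(1+\sum_{j=2}^aw_jt^j\Big)=-\sum_{j\geq2}\frac{\pi_jt^j}j.
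\]
These elements generate $R$, so the $\pi_{j,i}$ with $i<m$ generate $B_m$. Take finitely many monomials in these generators that are linearly independent in $B_m$. It suffices to show that they remain independent in $S_m$ when each $\pi_{j,i}$ is replaced by $p_{mj-i}$.

Let $\bar J$ be the quotient of $J$ by all elements of weight greater than that of every chosen monomial. Its augmentation ideal $\mathfrak n$ is nilpotent, and is spanned by elements of weight at least $2$. We grade $\bar J$ by $\omega$ and give $z$ the $\omega$-degree $1$, so that $w_j(z)$ is homogeneous of $\omega$-degree $mj$.

For $Y:=z^m+\eta_1z^{m-1}+\dots+\eta_m$ with all $\eta_k\in\mathfrak n$, put
\begin{equation}\label{Eq_Lambda}
\Lambda:=\log\frac{\mathsf f(Y,z)}{z^{ma}}
=a\log\frac Y{z^m}-\sum_{j\geq2}\frac{\pi_j(z)}{jY^j}
=:\sum_k\lambda_kz^{-k}\in\mathfrak n((z)).
\end{equation}
For $1\leq k\leq m$, each term of $\lambda_k-a\eta_k$ contains either two of the $\eta_l$ or one of the $\pi_{j,i}$. Changing the $\eta_l$ by elements of $\mathfrak n^r$ thus changes $\lambda_k-a\eta_k$ by an element of $\mathfrak n^{r+1}$. Successive approximation starting from $\eta_1=\dots=\eta_m=0$ therefore terminates in a solution of
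\[
\lambda_1=\dots=\lambda_m=0.
\]
In this solution $\eta_k$, and hence $\lambda_k$, is homogeneous of $\omega$-degree $k$.

Write $\Lambda=\Lambda_-+\Lambda_+$, where $\Lambda_-$ is the polar part. Then
\begin{align*}
z^{ma}\exp(\Lambda_-)&=\mathsf f(Y,z)\exp(-\Lambda_+),\\
z^{mb}\exp(c\Lambda_-)&=\mathsf g(Y,z)\exp(-c\Lambda_+).
\end{align*}
The right-hand sides are power series in $z$. Hence the left-hand sides are monic polynomials of degrees $ma$ and $mb$. Identifying the first of these with $\prod_k(z-x_k)$ defines a homomorphism from the ring of symmetric polynomials in $ma$ variables to $\bar J$, under which $p_k\mapsto-k\lambda_k$. It annihilates $p_1,\dots,p_m$. Because the second left-hand side is a polynomial, it also annihilates $\rho_j$ for $j>mb$. We have thus obtained a homomorphism
\[
\psi:S_m\to\bar J.
\]

Now let $k=mj-i$ with $j\geq2$ and $0\leq i<m$. Consider a term in the expansion of \eqref{Eq_Lambda} that has $l$ factors $\eta$ and a factor $\pi_{j'}(z)$, where $j'=0$ if no such factor occurs. Its pole has order at most $m(j'+l)$, and its weight is at least $j'+2l$. It can contribute to $\lambda_k$ only if $j'+l\geq j$. In that case its weight exceeds $j$ unless $l=0$ and $j'=j$. Therefore
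\[
\psi(p_{mj-i})=\frac{mj-i}{j}\,\pi_{j,i}+\text{terms of weight greater than $j$}.
\]
Up to nonzero scalars, the chosen monomials are thus the components of lowest weight of the images of the corresponding monomials in the $p_{mj-i}$. The latter are consequently linearly independent.
\end{proof}

\section{Fusion and reflection}\label{Sec_fusion}

As we show in the appendix, the product $\chi_{a,b}$ governs the \emph{highest} coefficients of $H_m$. We therefore need to move the part of $J$ of low degree to the top of $B_m$.

Let $\varepsilon$ be an indeterminate, $z_i:=i\varepsilon$ and $P_m(z):=(z-z_1)\cdots(z-z_m)$. For $u\in R$, let $u^{(i)}$ be the copy of $u$ in the $i$th factor of $R^{\otimes m}$. For $\varphi\in\C[\varepsilon,z]$ put
\[
\langle\varphi,u\rangle:=\sum_{i=1}^m\frac{\varphi(z_i)}{P_m'(z_i)}\,u^{(i)}
\in R^{\otimes m}[\varepsilon^{\pm1}].
\]
Let $\F_m$ be the $\C[\varepsilon]$-algebra generated by these elements, and set $\Fb_m:=\F_m/\varepsilon\F_m$. Both algebras are graded by weight and order, where $R^{\otimes m}$ has order $0$ and $\varepsilon$ has weight $0$ and order $-1$.

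The choice $\varphi=P_m/P_{i+1}$ gives the divided difference $u_{[i]}$ of $u^{(1)},\dots,u^{(i+1)}$ at the nodes $z_1,\dots,z_{i+1}$. For $0\leq i<m$ these $\varphi$ form a $\C[\varepsilon]$-basis of $\C[\varepsilon,z]/(P_m)$, so the $u_{[i]}$ generate $\F_m$. In particular, $\jmath(v):=v\otimes1$ maps $\F_m$ to $\F_{m+1}$.

\begin{lemma}\label{Lem_limit}
The map $J_{<m}\to J$ factors as
\[
J_{<m}\twoheadrightarrow\Fb_m\xrightarrow{\ \beta_m\ }J,\qquad u_i\mapsto u_{[i]}\mapsto u_i.
\]
Hence $\beta_m$ has image $B_m$ and is bijective in orders less than $m$. Every element of its kernel is annihilated by a power of $\jmath$.
\end{lemma}

\begin{proof}
The Newton interpolation polynomial $\sum_{i<m}u_{[i]}P_i(z)$ takes the value $u^{(l)}$ at $z=z_l$. It therefore defines a homomorphism $R\to\F_m[z]/(P_m)$. Setting $\varepsilon=0$ gives the first map. The homomorphism
\begin{equation}\label{Eq_ev}
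R^{\otimes m}[\varepsilon^{\pm1}]\to J((\varepsilon)),\qquad u^{(l)}\mapsto u(z_l),
\end{equation}
sends $u_{[i]}$ into $u_i+\varepsilon J[[\varepsilon]]$, and this gives $\beta_m$. Both maps are compatible with $\jmath$. The remaining claims follow from the corresponding properties of $J_{<m}\to J$.
\end{proof}

\begin{lemma}\label{Lem_reflection}
The operator
\[
s_m:=\bigotimes_{i=1}^mP_m'(z_i)^{-h}s
\]
restricts to a $\C[\varepsilon]$-linear automorphism of $\F_m$. Both $s_m$ and its inverse send elements of weight $n$ and order $d$ to elements of weight $2m\delta-n$ and order $d+(m-1)(m\delta-n)$.
\end{lemma}

\begin{proof}
The nilpotent operators
\[
E:=\sum_{i=1}^m\frac{e^{(i)}}{P_m'(z_i)},\qquad F:=\sum_{i=1}^mP_m'(z_i)f^{(i)}
\]
generate $\mathfrak{sl}_2$. In any finite-dimensional $\mathfrak{sl}_2$-module we have
\[
\exp(te)\exp(-f/t)\exp(te)=t^hs,
\]
so that $s_m=\exp(E)\exp(-F)\exp(E)$.

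The operator $E$ is multiplication by $-\langle1,w_2\rangle$ and thus preserves $\F_m$. Since $f$ has order two and $f(1)=0$, the map $\Gamma(u,v):=f(uv)-uf(v)-vf(u)$ is a derivation in each argument. The same holds for the analogous map $\Gamma_F$ formed from $F$. On generators,
\[
F\langle\varphi,u\rangle=\langle\varphi P_m',f(u)\rangle,\qquad
\Gamma_F\big(\langle\varphi,u\rangle,\langle\varphi_1,v\rangle\big)
=\langle\varphi\varphi_1,\Gamma(u,v)\rangle.
\]
By induction on the length of a product, $F$ also preserves $\F_m$. This proves the first claim.

The operator $E$ raises weight by $2$ and order by $m-1$, and $F$ lowers them by the same amounts. Since $s_m^{\pm1}$ negates the eigenvalue $n-m\delta$ of $[E,F]$, the second claim follows.
\end{proof}

The reflection converts the insertion of the unit of $R$ into the insertion of its socle.

\begin{lemma}\label{Lem_iota}
The operator \eqref{Eq_iota} is well defined. There are nonzero scalars $\gamma_m$ such that, on $\Fb_m$,
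\[
\beta_{m+1}\,s_{m+1}\,\jmath\,s_m^{-1}=\gamma_m\,\iota\,\beta_m.
\]
\end{lemma}

\begin{proof}
We have $P_{m+1}'(z_i)=(z_i-z_{m+1})P_m'(z_i)$ for $i\leq m$, and $P_{m+1}'(z_{m+1})=P_m(z_{m+1})$. If $v_i\in R$ has weight $n_i$, it follows that
\begin{equation}\label{Eq_conj}
s_{m+1}\,\jmath\,s_m^{-1}(v_1\otimes\dots\otimes v_m)
=\gamma_m\,\frac{v_1\otimes\dots\otimes v_m\otimes\sigma}{\prod_{i=1}^m(z_i-z_{m+1})^{n_i}},
\end{equation}
where $\gamma_m\sigma=(-1)^{m\delta}s(1)$.

Let $u\in R$ have weight $n$. For $m=1$, equation \eqref{Eq_conj} and Lemma~\ref{Lem_reflection} show that $\varepsilon^{-n}u\otimes\sigma\in\F_2$. The substitution $v\otimes v'\mapsto v(z)v'(z')$, $\varepsilon\mapsto z'-z$ maps the generators of $\F_2$ into $J[[z,z']]$. Hence $\sigma(z')u(z)$ is divisible by $(z-z')^n$. Expand $u(z)$ in powers of $z-z'$, and write the sum of the terms of degree at least $n$ as $(z-z')^n\tilde u(z,z')$. Then
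\begin{equation}\label{Eq_div}
\sigma(z')u(z)=\sigma(z')(z-z')^n\tilde u(z,z'),\qquad
\tilde u(z,0)=\sum_{i\geq0}u_{n+i}z^i.
\end{equation}
In particular $\sigma_0u_i=0$ for $i<n$.

Modulo the annihilator of $\sigma_0$, the series $z^{-j}w_j(z)$ are thus power series. They satisfy the relations of $R$, since these are homogeneous in weight. Hence $w_{j,i}\mapsto w_{j,i+j}$ defines a homomorphism $J\to J/\operatorname{Ann}(\sigma_0)$, which sends $u_i$ to $u_{i+n}$. Composing it with multiplication by $\sigma_0$ gives $\iota$.

Finally, apply \eqref{Eq_conj} and then \eqref{Eq_ev} to a product of generators $u_{[i]}$. By \eqref{Eq_div}, the result is $\gamma_m\sigma(z_{m+1})$ times the product of the divided differences of the series $\tilde u(z,z_{m+1})$ at $z=z_1,\dots,z_{i+1}$. At $\varepsilon=0$ this is $\gamma_m\sigma_0$ times the product of the $u_{i+n}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

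In view of \eqref{Eq_lower}, only the first inequality needs proof. Fix $k\geq0$, let $J_k$ be the part of $J$ of degree $k$, and take $m>k$. Elements of $J_k$ have order less than $m$. By Lemma~\ref{Lem_limit}, each $v\in J_k$ thus has a unique preimage $\hat v\in\Fb_m$ of degree $k$. Define
\[
\Theta_m:J_k\to B_m,\qquad\Theta_m(v):=\beta_m\big(s_m^{-1}\hat v\big).
\]
If $v$ has weight $n$ and order $d$, then by Lemma~\ref{Lem_reflection} the $\omega$-degree of $\Theta_m(v)$ is
\[
m(2m\delta-n)-d-(m-1)(m\delta-n)=m(m+1)\delta-k.
\]
The point is that this depends on $n$ and $d$ only through their sum $k$.

Suppose that $\Theta_m(v)=0$. By Lemma~\ref{Lem_limit}, $\jmath^rs_m^{-1}\hat v=0$ in $\Fb_{m+r}$ for some $r\geq1$. Applying Lemma~\ref{Lem_iota} $r$ times, we obtain
\[
\gamma_m\cdots\gamma_{m+r-1}\,\iota^r(v)=\beta_{m+r}\,s_{m+r}\,\jmath^rs_m^{-1}\hat v=0.
\]
Hence $\ker\Theta_m\subseteq\T$. Together with Theorem~\ref{Thm_finite} this gives
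\[
\dim(J/\T)_k\leq\dim\Theta_m(J_k)\leq[q^k]\,q^{m(m+1)\delta}H_m(1/q).
\]
By Proposition~\ref{Prop_limit} below, the right-hand side equals $[q^k]\,\chi_{a,b}(q)$ for large $m$. \qed

\appendix

\section{The large-$m$ limit}

Limits of coloured invariants of torus knots are known to produce characters of $W$-algebras, see for example \cite{Kanade23}. We prove the instance needed above.

\begin{proposition}\label{Prop_limit}
Coefficientwise, $\lim_{m\to\infty}q^{m(m+1)\delta}H_m(1/q)=\chi_{a,b}(q)$.
\end{proposition}

\begin{proof}
Only partitions with at most $a$ parts contribute to \eqref{Eq_H}. Write these as $\nu=(m^a)+\mu$, where $\mu_1\geq\dots\geq\mu_a\geq-m$ and $\mu_1+\dots+\mu_a=0$. Let $s_\mu$ be the corresponding Laurent Schur polynomial in $a$ variables, and put
\[
\varrho_i:=\tfrac12(a+1)-i,\qquad C(\mu):=(\mu,\mu+2\varrho),\qquad
\epsilon(\mu):=s_\mu(1,\zeta,\dots,\zeta^{a-1}).
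\]
Then
\[
s_\nu(1,\zeta,\dots,\zeta^{a-1})=(-1)^{m(a-1)}\epsilon(\mu),\qquad
\kappa(\nu)=\tfrac12am(m-a)+\tfrac12C(\mu).
\]
The hook and hook-content formulas give the identities of rational functions
\begin{align*}
s_\nu(1,q^{-1},q^{-2},\dots)&=(-q)^{ma}q^{\kappa(\nu)}s_\nu(1,q,q^2,\dots),\\
s_\nu(1,q,q^2,\dots)&=q^{m\binom a2}s_\mu(1,q,\dots,q^{a-1})
\prod_{i=1}^a\frac{(q;q)_{a-i}}{(q;q)_{m+\mu_i+a-i}}.
\end{align*}
We substitute these into $H_m(1/q)$ and use $(q^{-1};q^{-1})_m=(-1)^mq^{-\binom{m+1}2}(q;q)_m$. The signs cancel, and the exponents of $q$ that do not involve $\mu$ add up to
\[
-\binom{m+1}2+ma-\frac ba\binom{ma}2+\frac{(a+b)m(m-a)}2+m\binom a2=-m(m+1)\delta.
\]
Therefore
\begin{multline*}
q^{m(m+1)\delta}H_m(1/q)\\
=(q;q)_m\sum_\mu\epsilon(\mu)\,q^{\frac{a+b}{2a}C(\mu)}s_\mu(1,q,\dots,q^{a-1})
\prod_{i=1}^a\frac{(q;q)_{a-i}}{(q;q)_{m+\mu_i+a-i}}.
\end{multline*}
The lowest power of $q$ in $s_\mu(1,q,\dots,q^{a-1})$ is $q^{-(\mu,\varrho)}$. The summand is thus $O(q^{(\mu,\mu)/2})$ uniformly in $m$, and the limit may be taken termwise. It equals
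\[
\frac{\prod_{i<j}(1-q^{j-i})}{(q;q)_\infty^{a-1}}
\sum_\mu\epsilon(\mu)\,q^{\frac{a+b}{2a}C(\mu)}s_\mu(1,q,\dots,q^{a-1}),
\]
where $\mu$ now ranges over all weakly decreasing integer sequences of length $a$ and sum zero. In Kostant's form \cite{Kostant76}, the $\mathrm A_{a-1}^{(1)}$ Macdonald identity reads
\[
\sum_\mu\epsilon(\mu)\,p^{C(\mu)/2a}s_\mu(x_1,\dots,x_a)
=(p;p)_\infty^{a-1}\prod_{i\neq j}(px_i/x_j;p)_\infty.
\]
Specialising $p=q^{a+b}$ and $x_i=q^{i-1}$ turns the limit into \eqref{Eq_chi}.
\end{proof}

\end{document}
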